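# Optimal rates of multivariate normal approximation on convex sets for Stein couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a normal approximation theorem on convex sets for multivariate Stein couplings that need not be bounded. For bounded couplings, it removes the third-order term from the bound of Fang and Röllin, lowers the leading dimension factor from $d^{7/4}$ to $d^{1/4}$, and makes the second-order term dimension-free. We construct couplings showing that all remaining dimension factors are optimal. In particular, the dimension-free Berry–Esseen theorem for independent sums does not extend to Stein couplings. An application to permutation statistics is given.

## 1. Introduction

Let $W$ be a random vector in $\mathbb R^d$ and let $Z$ be standard normal in $\mathbb R^d$. This article is about the distance
$$d_c(W,Z)=\sup_A|\mathbb P(W\in A)-\mathbb P(Z\in A)|,$$
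where $A$ runs over the convex Borel sets.

Götze [8] brought Stein's method to this problem for sums of independent vectors. For such sums, Bentkus [2] and Raič [13] obtained third-moment bounds with a factor $d^{1/4}$, which Ling [9] and Zhilova [15] have recently removed. Bounded dependent summands with a decomposition structure were treated by Rinott and Rotar [14] and Fang [5].

A much wider framework is provided by the Stein couplings of Chen and Röllin [4]. In the notation of Section 2, they proved the Kolmogorov bound $8\alpha\beta^2+2B_2$ for bounded couplings with $d=1$. For general $d$, Fang and Röllin [6, Theorem 2.1] proved
$$d_c(W,Z)\le C\big(d^{7/4}\alpha\mathbb E|D|^2+d^{1/4}\beta+d^{7/8}(\alpha B_1)^{1/2}+d^{3/8}B_2+d^{1/8}B_3^{1/2}\big).\tag{1.1}$$
We know of no better bound for general couplings.

Our aim is to find the optimal form of (1.1). We dispense with boundedness and with $B_3$, and we determine the correct power of $d$ in each of the other four terms. In particular, the worst error among bounded couplings is of exact order $d^{1/4}\alpha\beta^2+B_2$. The main new step is to compare a convex set, at all small scales, with one supporting half-space. The third-order terms then cancel across scales, so that neither $B_3$ nor a logarithm is needed.

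Section 2 states the results and Section 3 gives an application. The upper bounds are proved in Section 4, and the extremal couplings are constructed in Section 5.

## 2. Main results

**Definition 2.1** ([4, 6]). Square integrable random vectors $(W,W',G)$ in $\mathbb R^d$ form a *Stein coupling* if
$$\mathbb E\{G^tF(W')-G^tF(W)\}=\mathbb E\{W^tF(W)\}\tag{2.1}$$
whenever $F:\mathbb R^d\to\mathbb R^d$ is such that the expectations exist.

We put $D=W'-W$ and always assume $\operatorname{Cov}W=I$, so that $\mathbb E\,GD^t=I$. We write $\mathbb E^W$ for conditional expectation given $W$. The Euclidean norm of a vector or tensor is $|\cdot|$, and $\|\cdot\|$ is the supremum of a multilinear form over unit vectors. The letters $C,c$ denote positive universal constants. As in [6], let
$$B_1^2=\operatorname{Var}\mathbb E^W|D|^2,\qquad B_2^2=\mathbb E\big|\mathbb E^WGD^t-I\big|^2,$$
$$B_3^2=\mathbb E\big|\mathbb E^W(G\otimes D\otimes D)-\mathbb E(G\otimes D\otimes D)\big|^2.$$

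**Theorem 2.1.** *Let $(W,W',G)$ be a Stein coupling, let $\beta>0$, and put*
$$\Theta_0=\mathbb E^W\big[|G||D|^2;\,|D|\le\beta\big],\qquad\Theta_j=\mathbb E^W\big[|G||D|^2;\,2^{j-1}\beta<|D|\le2^j\beta\big]\quad(j\ge1).$$
*For any numbers $\theta_j\ge0$,*
$$d_c(W,Z)\le C\Big\{B_2+d^{1/4}\Big(\beta+\sum_j\theta_j\Big)+\Big(d^{1/4}\sum_j\mathbb E(\Theta_j-\theta_j)_+\Big)^{1/2}\Big\}.$$

We call a coupling *bounded* if
$$|G|\le\alpha,\qquad|D|\le\beta.\tag{2.2}$$
Since $\mathbb E\,G^tD=d$, this forces $\alpha\beta\ge d$.

**Corollary 2.2.** *Every Stein coupling satisfies, for all $\beta>0$,*
$$d_c(W,Z)\le C\Big\{B_2+d^{1/4}\big(\beta+\mathbb E|G||D|^2\big)+d^{1/6}\Big(\sum_j\sqrt{\operatorname{Var}\Theta_j}\Big)^{2/3}\Big\}.\tag{2.3}$$
*Under (2.2),*
$$d_c(W,Z)\le C\big(d^{1/4}\alpha\mathbb E|D|^2+d^{1/4}\beta+(d^{1/4}\alpha B_1)^{2/3}+B_2\big),\tag{2.4}$$
$$d_c(W,Z)\le C\big(d^{1/4}\alpha\beta^2+B_2\big).\tag{2.5}$$

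Because $d_c\le1$, the exponent $2/3$ in (2.4) may be replaced by $1/2$. Thus (2.4) implies (1.1) term by term. In view of [4] and [9], one might hope to remove $d^{1/4}$ from (2.5). This is impossible.

**Theorem 2.3.** *There is a universal $C_0$ such that, for every $d$, Stein couplings satisfying (2.2) exist with the following properties.*

*(a) Given $\alpha,\beta,b$ with $\alpha\beta\ge C_0d$, $d^{1/4}\alpha\beta^2\le1$ and $0\le b\le1$:*
$$B_1=0,\qquad B_2\le b,\qquad d_c(W,Z)\ge c\,(d^{1/4}\alpha\beta^2+b).$$

*(b) Given $0<m\le1$, for suitable $\alpha,\beta$: $B_2=0$, $d^{1/4}\alpha\beta^2\le Cm$ and*
$$d^{1/4}(\alpha\mathbb E|D|^2+\beta)\le Cm^2,\qquad d^{1/4}(\alpha B_1+B_3)\le Cm^{3/2},\qquad d_c(W,Z)\ge cm.$$

*(c) Given $0<m\le1/2$, for suitable $\alpha,\beta$: $B_1=B_2=0$ and*
$$d^{1/4}\alpha\mathbb E|D|^2\le Cm,\qquad d^{1/4}\beta\le1,\qquad d_c(W,Z)\ge cm\log(1/m).$$

**Remark 2.2.** By (a), the bound (2.5) is sharp throughout its nontrivial range, apart from the constant in the condition $\alpha\beta\ge C_0d$.

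Moreover, no term of (2.4) can be multiplied by a factor tending to zero as $d\to\infty$. For the first term, use (a) with $b=0$, $\alpha\beta^2$ fixed and $\beta\to0$. For the second use (c), for the third use (b), and for the fourth use (a) with $\alpha\beta^2\to0$.

Finally, in (b) with $m=1$, all of $\alpha\beta^2,\beta,\alpha B_1,B_2,B_3$ are $O(d^{-1/4})$, while $d_c\ge c$. So (1.1) has no dimension-free version.

If $B_3$ is available, the factor $d^{1/4}$ can be moved onto it.

**Theorem 2.4.** *Under (2.2),*
$$d_c(W,Z)\le C\big\{\alpha\beta^2+B_2\log(ed)+\big(d^{1/4}B_3\log(ed)\big)^{2/3}\big\}.$$

By Theorem 2.3(b), the last term is sharp up to the logarithm. We do not know whether the two logarithms are needed.

**Remark 2.3.** The upper bounds use only $\mathbb E\,GD^t=I$ and (2.1) for gradient fields $F=\nabla f$. If $\operatorname{Cov}W=\Sigma$ is invertible, they can be applied after multiplying the coupling by $\Sigma^{-1/2}$. With $s=\|\Sigma^{-1/2}\|$, this multiplies $\alpha$ and $\beta$ by $s$, and $(\mathbb E|\mathbb E^WGD^t-\Sigma|^2)^{1/2}$ by at most $s^2$.

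## 3. An application to permutation statistics

Let $M^{(1)},\dots,M^{(d)}$ be antisymmetric $n\times n$ matrices, let $\pi$ be a uniform random permutation, and put
$$W_r=\sum_{i<j}M^{(r)}_{\pi(i)\pi(j)},\qquad b=\max_{r,u}\sum_v|M^{(r)}_{uv}|.$$
Assume that $\operatorname{Var}W_r=1$ for all $r$ and that $\Sigma=\operatorname{Cov}W$ is invertible.

Besides a term of order $nb^3$, the bound in [6, Theorem 3.6] has a term coming from $B_3$. It is of order $n^{-1/4}$ for descents and inversions, which therefore required a separate theorem with a band condition on the matrices. That term is unnecessary.

**Theorem 3.1.** *With $C_d$ depending only on $d$,*
$$d_c(\Sigma^{-1/2}W,Z)\le C_d\|\Sigma^{-1/2}\|^3\,nb^3.$$

*Proof.* The proof of [6, Theorem 3.6], which uses a construction of Fulman [7], provides $W'$ with the same law as $W$ and
$$\mathbb E^WD=-\tfrac2nW,\qquad|D_r|\le2b,\qquad\operatorname{Var}\mathbb E^W(D_rD_s)\le C_db^4/n.$$
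Let $U$ be independent and uniform on $[0,1]$. Since $\mathbb E\,D^t\nabla f(W+UD)=\mathbb E\{f(W')-f(W)\}=0$, the triple $(W,W+UD,nD/2)$ satisfies (2.1) for gradient fields. Also $\frac n4\mathbb E\,DD^t=\Sigma$, so $nb^2\ge1$.

With $s=\|\Sigma^{-1/2}\|\ge1$, the standardised triple has $\alpha\beta^2\le C_ds^3nb^3$ and $B_2\le C_ds^2\sqrt n\,b^2\le C_ds^3nb^3$. Apply (2.5) and Remark 2.3. ∎

## 4. Proofs of the upper bounds

Let $Z$ be independent of the coupling, with law $\gamma$ and density $\varphi$. Let $\varphi_1$ and $\Phi$ be the univariate normal density and distribution function. Put
$$R=d^{1/4},\qquad\kappa=d_c(W,Z),\qquad\varepsilon=\kappa/(16R).$$
We may assume $\kappa>0$. By inner regularity, $\kappa$ is a supremum over compact convex sets.

Let $\mathbb B$ be the closed unit ball, and write $K\ominus\mathcal E=\{x:x+\mathcal E\subset K\}$. By Ball [1] (see also [2]), every compact convex $K$ satisfies
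$$\gamma\big((K+t\mathbb B)\setminus K\big)\le4Rt,\qquad\gamma\big(K\setminus(K\ominus t\mathbb B)\big)\le4Rt.\tag{4.1}$$
If $g:\mathbb R^d\to[0,1]$ is quasi-concave, that is, has convex superlevel sets, then
$$|\mathbb Eg(W)-\mathbb Eg(Z)|\le\kappa.\tag{4.2}$$

For $\ell>0$, write $\lambda=\sqrt{1+\ell^2}$, $\omega(d\ell)=\ell\lambda^{-2}d\ell$ and
$$Q_\ell g(x)=\mathbb Eg(x+\ell Z),\qquad P_\ell g(x)=\mathbb Eg\big((x+\ell Z)/\lambda\big).$$
Then $\partial_\ell P_\ell g=\ell\lambda^{-2}LP_\ell g$, where $L=\Delta-x^t\nabla$. Marginals of log-concave functions are log-concave [12], so $Q_\ell1_K$ is quasi-concave for convex $K$.

With the Hermite tensors $H_k=(-1)^k\nabla^k\varphi/\varphi$, integration by parts gives
$$\nabla^kQ_\ell g(x)=\ell^{i-k}\,\mathbb E\{\nabla^ig(x+\ell Z)\otimes H_{k-i}(Z)\}.\tag{4.3}$$
By [6, Lemma 4.3] and duality, for a fixed tensor $T$ and a random tensor $X$,
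$$\mathbb E\langle T,H_k(Z)\rangle^2\le k!\,|T|^2,\qquad|\mathbb E\,X\otimes H_k(Z)|^2\le k!\,\mathbb E|X|^2.\tag{4.4}$$

Finally, put $\Gamma=I-\mathbb E^WGD^t$ and $\mathcal Rf(x,w)=\nabla f(x+w)-\nabla f(x)-\nabla^2f(x)w$. For $f\in C^3$ with bounded derivatives, (2.1) gives
$$\mathbb ELf(W)=\mathbb E\langle\Gamma,\nabla^2f(W)\rangle-\mathbb E\,G^t\mathcal Rf(W,D).\tag{4.5}$$

We treat the scales $\ell\ge1/R$ in total variation, and use convexity for the smaller ones.

### 4.1. Large scales

In this subsection $\|\cdot\|_p$ is the norm of $L^p(\gamma)$. Let $Sg=\nabla^2L^{-1}(g-\mathbb Eg(Z))$. By Hermite expansion, $S$ is a contraction from $L^2(\gamma)$ to matrix-valued $L^2(\gamma)$.

A dimension-free weak type bound for $S$ is given by Chen, Chewi, Lu and Zhang [3]. We need an estimate for the adjoint $S^*$, and prove it by the obstacle method of Ouyang, Spector and Stockdale [11].

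**Lemma 4.1.** *Every matrix field $X\in L^2(\gamma)$ satisfies $\int\min(1,|S^*X|)\,d\gamma\le2\|X\|_1^{2/3}$.*

*Proof.* Fix $t>0$. Let $U$ minimise the coercive, strictly convex functional
$$\int\big(\tfrac12|\nabla U|^2+|U|^2+t|U|-\langle X,U\rangle\big)\,d\gamma$$
over matrix fields in $W^{1,2}(\gamma)$. The Euler–Lagrange equation reads $(2-L)U=X-Y$, where $|Y|\le t$, and $Y=tU/|U|$ on $\Omega=\{U\ne0\}$. Hence $U$ lies in the domain $W^{2,2}(\gamma)$ of $L$.

The gradient of a Sobolev function vanishes almost everywhere on its zero set. So $\nabla U$ and $\nabla^2U$ vanish almost everywhere off $\Omega$, and $Y=X$ there.

Test the equation against $U/\sqrt{|U|^2+\delta}$. The left side is nonnegative, since this is a monotone function of $U$. Letting $\delta\to0$ gives $t\gamma(\Omega)\le\int_\Omega|X|\,d\gamma$. Therefore $\|Y\|_1\le\|X\|_1$ and $\|Y\|_2^2\le t\|X\|_1$.

For polynomials $g$ we have $(2-L)Sg=-\nabla^2g$. It follows that
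$$S^*(2-L)U=-\sum_{i,j}(x_i-\partial_i)(x_j-\partial_j)U_{ij},$$
which vanishes almost everywhere off $\Omega$. Thus $S^*X=S^*Y$ off $\Omega$, and the integral in the lemma is at most $\|X\|_1/t+(t\|X\|_1)^{1/2}$. Take $t=\|X\|_1^{1/3}$. ∎

**Lemma 4.2.** *For $0<\ell\le1$,*
$$\delta:=d_{TV}\big((W+\ell Z)/\lambda,Z\big)\le C\big(B_2+\ell^{-1}\mathbb E|G||D|^2\big).$$

*Proof.* Let $k(w,\cdot)$ be the density of $(w+\ell Z)/\lambda$ with respect to $\gamma$. Its $L^2(\gamma)$ norm is locally bounded in $w$. Put
$$\varrho=\mathbb Ek(W,\cdot),\qquad X=\lambda^{-2}\,\mathbb E\big[\Gamma\,k(W,\cdot);\,|W|\le n\big].$$
Then $X\in L^2(\gamma)$, and $\int|X|^2\varrho^{-1}d\gamma\le B_2^2$ by the Cauchy–Schwarz inequality.

For $|g|\le1$, let $f=-\int_\ell^\infty(P_tg-\mathbb Eg(Z))\,\omega(dt)$. Then $Lf=P_\ell g-\mathbb Eg(Z)$ and $\nabla^2f=\lambda^{-2}P_\ell Sg$. By (4.3) and (4.4), $|\nabla^2f|\le C\log(e/\ell)$ and $|\nabla^3f|\le C/\ell$. Apply (4.5) and take the supremum over $g$. This gives
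$$\|\varrho-1-S^*X\|_1\le C\ell^{-1}\mathbb E|G||D|^2+o(1),\qquad n\to\infty.$$

Split $X=X_1+X_2$, where $X_1=X1_{\{\varrho\le2\}}$. Then $\|X_1\|_2\le\sqrt2B_2$. Since $\int_{\{\varrho>2\}}\varrho\,d\gamma\le2\delta$, we also have $\|X_2\|_1\le B_2\sqrt{2\delta}$. Integrate the inequality
$$(1-\varrho)_+\le|\varrho-1-S^*X|+|S^*X_1|+\min(1,|S^*X_2|),$$
use Lemma 4.1, and let $n\to\infty$. We obtain
$$\delta\le C\ell^{-1}\mathbb E|G||D|^2+\sqrt2B_2+2(2B_2^2\delta)^{1/3},$$
which implies the claim. ∎

### 4.2. Comparison with a half-space

Let $K$ be nonempty, compact and convex, and let $a=\gamma(K)$. The signed distance to its boundary is the convex function
$$\rho(x)=\max_{|n|=1}\Big\{n^tx-\max_{y\in K}n^ty\Big\}.$$
Choose a maximiser $n(x)$ measurably. The half-space $K_x=\{y:\rho(x)+n(x)^t(y-x)\le0\}$ contains $K$, and $Q_\ell1_{K_x}(x)=\Phi(-\rho(x)/\ell)$.

The function $F(t)=\gamma(\rho\le t)$ is log-concave. It is $4R$-Lipschitz, by the second inequality in (4.1) applied to the sublevel sets of $\rho$. Hence, for $s>0$,
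$$\mathbb Ee^{-|\rho(Z)|/s}\le8Rs,\qquad\mathbb Ee^{-|\rho(W)|/s}\le8Rs+2\kappa.\tag{4.6}$$

**Lemma 4.3.** *For $0<\ell\le1/R$, put $U=P_\ell1_K=Q_\ell1_{\lambda K}$ and $p(x)=\mathbb P\big(x+\ell Z\in(\lambda K)\triangle K_x\big)$. Then*
$$\mathbb E|U-1_K|^{1/2}(W)+\mathbb Ep(W)^{1/2}\le C(R\ell+\kappa),\tag{4.7}$$
*and, if $a>0$,*
$$\mathbb Ep(W)\le C(R^2\ell^2/a+\kappa).\tag{4.8}$$

*Proof.* Put $m=R\ell$. On a ray from the origin that leaves $K$ at radius $t$, the set $K\setminus\lambda^{-1}K$ lies between the radii $t/\lambda$ and $t$. The density of $\log|Z|$ is at most $C\sqrt d$, and $\log\lambda\le\ell^2/2$. Hence
$$\gamma(K\setminus\lambda^{-1}K)\le Cm^2.\tag{4.9}$$

Suppose $a>0$. For $t\ge0$, write $F(t)=a+u$ and $F(-t)=a-v$. Log-concavity gives $(a+u)(a-v)\le a^2$, so $u-v\le uv/a\le16R^2t^2/a$. With $\xi$ a standard normal variable,
$$\mathbb E\Phi(-\rho(Z)/\ell)=\mathbb EF(\ell\xi)\le a+8m^2/a.$$
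Since $K\subset K_x$,
$$p\le\bar p:=\Phi(-\rho/\ell)+U-2Q_\ell1_{K\cap\lambda K}.$$
Here $\mathbb EU(Z)=a$ and $\mathbb EQ_\ell1_{K\cap\lambda K}(Z)=\gamma(K\cap\lambda^{-1}K)$. By (4.9), $\mathbb E\bar p(Z)\le Cm^2/a$. The three functions making up $\bar p$ are quasi-concave, so (4.2) yields (4.8).

On $K$ we have $1-U\le\Phi(-|\rho|/\ell)+p$, and $\mathbb E(1_Kp^{1/2})(Z)\le(a\,\mathbb Ep(Z))^{1/2}\le Cm$, also when $a=0$. Off $K$ we have $U\le\Phi(-|\rho|/\ell)+Q_\ell1_{\lambda K\setminus K}$, and the last term has Gaussian mean at most $Cm^2$ by (4.9). As $\Phi(-|t|)^{1/2}\le Ce^{-|t|}$, (4.6) gives $\mathbb E|U-1_K|^{1/2}(Z)\le Cm$.

To pass from $Z$ to $W$, apply (4.2) to each of the four terms in
$$|U-1_K|^{1/2}=1_K-1_K\big(1-\sqrt{1-U}\big)+\sqrt U-1_K\sqrt U.$$
The estimate for $p^{1/2}$ then follows from $p\le|U-1_K|+\Phi(-|\rho|/\ell)$ and (4.6). ∎

### 4.3. Small scales

Call a symmetric matrix $M\succeq\varepsilon I$ *admissible* if, with $\mathcal E=M\mathbb B$, both $(K+\mathcal E)\setminus K$ and $K\setminus(K\ominus\mathcal E)$ have Gaussian measure at most $\kappa/2$ for all compact convex $K$. By (4.1), $\varepsilon I$ is admissible.

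Fix such an $M$ and a nonempty compact convex $A$. Following Bentkus [2], let
$$h(x)=h_A(x)=\psi\big(\operatorname{dist}(M^{-1}x,M^{-1}A)\big),$$
where $\psi(t)$ equals $1-2t^2$ on $[0,\frac12]$, $2(1-t)^2$ on $[\frac12,1]$, and $0$ for $t\ge1$. By [2, Lemma 2.3], $h\in C^{1,1}$, with
$$|M\nabla h|\le2,\qquad\|M\nabla^2h\,M\|\le8\quad\text{a.e.}\tag{4.10}$$
The function $h$ is an average of indicators of compact convex sets, and $1_A\le h\le1_{A+\mathcal E}$. Using $h_A$ to approximate $1_A$ from above and $h_{A\ominus\mathcal E}$ from below (with $h_\emptyset=0$), we obtain
$$\kappa\le2\sup_A|\mathbb Eh_A(W)-\mathbb Eh_A(Z)|.\tag{4.11}$$
Put $u_\ell=P_\ell h$.

**Lemma 4.4.** *Let $r\ge\varepsilon$ and $0<\ell\le r$. There is $V:\mathbb R^d\to[0,1]$ with $\mathbb EV(W)\le CRr$ such that, whenever $|y-x|\le r$,*
$$|\nabla^ku_\ell(y)|\le C\ell^{-k}\min(1,\ell/\varepsilon)\,V(x),\qquad1\le k\le4,$$
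$$\|\nabla^ku_\ell(y)\|\le C\ell^{-k}\min(1,\ell/\varepsilon)^2\,V(x),\qquad2\le k\le4.$$

*Proof.* Let $K_+=A+\mathcal E+r\mathbb B$ and $K_-=A\ominus r\mathbb B$. Define $V^2$ to be $P_\ell1_{K_+}$ off $K_+$, to be $1-P_\ell1_{K_-}$ on $K_-$, and to be $1$ elsewhere. If $\ell\le1/R$, then $\mathbb EV(W)\le CRr$ by (4.7), (4.1) and (4.2), since $\kappa\le16Rr$. If $\ell>1/R$, this bound is trivial.

Let $g=h(\cdot/\lambda)-1_{K_+}(x)$ and $|y-x|\le r$. Outside an event of probability at most $V(x)^2$, all of $g,\nabla g,\nabla^2g$ vanish at $y+\ell Z$. Moreover, $|g|\le1$, $|\nabla g|\le2/\varepsilon$ and $\|\nabla^2g\|\le8/\varepsilon^2$. Since $\nabla^ku_\ell=\nabla^kQ_\ell g$, the claims follow from (4.3) with $i=0,1,2$, the Cauchy–Schwarz inequality and (4.4). ∎

Now let $f=\int_0^{1/R}u_\ell\,\omega(d\ell)$, so that $Lf=u_{1/R}-h$. For $r\ge\varepsilon$, let $N_r(x)$ be the supremum of $|\mathcal Rf(x,w)|/|w|^2$ over $r/2\le|w|\le r$ if $r>\varepsilon$, and over $0<|w|\le\varepsilon$ if $r=\varepsilon$.

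**Lemma 4.5.** *We have $\mathbb E|\nabla^2f(W)|^2\le C$, $N_r\le C/\varepsilon$ and $\mathbb EN_r(W)\le CR$.*

*Proof.* Write $s=\ell\vee\varepsilon$. Lemma 4.4 with $r=s$ and Minkowski's inequality give
$$\big(\mathbb E|\nabla^2f(W)|^2\big)^{1/2}\le C\int_0^{1/R}(R/s)^{1/2}d\ell\le C,\qquad\|\nabla^3f\|\le C\int_0^\infty s^{-2}d\ell\le C/\varepsilon.$$
This proves the first two claims. For the third, write $f=f_0+f_1$, where $f_0$ is the integral over $\ell\le\min(r,1/R)$.

*The function $f_0$.* If $r=\varepsilon$, Lemma 4.4 gives $\mathbb E\sup_{|y-W|\le r}\|\nabla^3f_0(y)\|\le CR$. If $r>\varepsilon$, it gives
$$\mathbb E\sup_{|y-W|\le r}|\nabla f_0(y)|\le CRr^2,\qquad\mathbb E|\nabla^2f_0(W)|\le CRr,$$
where the second bound uses the lemma with $s$ in place of $r$. In both cases $f_0$ contributes at most $CR$ to $\mathbb EN_r(W)$.

*The function $f_1$.* We may assume $r<1/R$. It suffices to show
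$$\mathbb E\sup_{|y-W|\le r}\Big|\int_r^{1/R}\nabla^3P_\ell1_K(y)\,\omega(d\ell)\Big|\le CR\tag{4.12}$$
for every compact convex $K$, because $h$ is an average of such indicators.

If $|g|\le1$ and $|y-x|\le\ell$, then
$$|\nabla^3Q_\ell g(y)|\le C\ell^{-3}\big(Q_\ell|g|(y)\big)^{7/8}\le C\ell^{-3}\big(Q_\ell|g|(x)\big)^{3/4}.\tag{4.13}$$
The first step is Hölder's inequality in (4.3): by (4.4) and hypercontractivity, $\langle T,H_3(Z)\rangle$ has $L^8$ norm at most $C|T|$. The second is Hölder's inequality with exponents $7/6$ and $7$ in
$$Q_\ell|g|(y)=\mathbb E\,|g|(x+\ell Z)\,e^{w^tZ-|w|^2/2},\qquad w=(y-x)/\ell.$$

We use the notation of Lemma 4.3 and the inequality $\mathbb EY^{3/4}\le(\mathbb EY)^{1/2}(\mathbb EY^{1/2})^{1/2}$. Put $\ell_*=\max(r,a/R)$, and recall that $\kappa\le16Rr$.

For $\ell\ge\ell_*$, we have $\mathbb EU(W)\le a+\kappa\le CR\ell_*$. By (4.7), also $\mathbb EU(W)^{1/2}\le a+\kappa+CR\ell\le CR\ell$. By (4.13), this range contributes at most
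$$C\int_{\ell_*}^\infty\ell^{-2}R(\ell_*\ell)^{1/2}d\ell\le CR.$$

The range $r<\ell<\ell_*$ is empty unless $\ell_*=a/R$. In that case, given $W=x$, replace $P_\ell1_K=Q_\ell1_{\lambda K}$ by $Q_\ell1_{K_x}$. By (4.7) and (4.8),
$$\mathbb Ep(W)^{3/4}\le CR\ell\,(\ell/\ell_*+r/\ell)^{1/2}.$$
So, by (4.13), the replacement costs at most
$$CR\int_r^{\ell_*}\Big(\sqrt{\ell/\ell_*}+\sqrt{r/\ell}\Big)\frac{d\ell}\ell\le CR.$$

The half-space $K_x$ does not depend on $\ell$. With $z=\rho(x)+n(x)^t(y-x)$, the heat equation gives
$$\ell\,\nabla^3Q_\ell1_{K_x}(y)=-n(x)^{\otimes3}\,\partial_\ell\{\ell^{-1}\varphi_1(z/\ell)\}.$$
Replacing $\omega(d\ell)$ by $\ell\,d\ell$ costs at most $C$. The remaining integral is then bounded by
$$r^{-1}\varphi_1(z/r)+\ell_*^{-1}\varphi_1(z/\ell_*).$$
Since $|z-\rho(x)|\le r$, we have $\varphi_1(z/t)\le Ce^{-|\rho(x)|/t}$ for $t\ge r$. By (4.6), both terms contribute at most $CR$. This proves (4.12). ∎

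### 4.4. Conclusion of the proofs

*Proof of Theorem 2.1.* Put $\theta=\sum_j\theta_j$ and $\eta=\sum_j\mathbb E(\Theta_j-\theta_j)_+$, so that $\mathbb E|G||D|^2\le\theta+\eta$. If $\varepsilon<\beta$, then $\kappa<16R\beta$ and we are done. Otherwise take $M=\varepsilon I$ and write
$$\mathbb Eh(W)-\mathbb Eh(Z)=\{\mathbb Eu_{1/R}(W)-\mathbb Eh(Z)\}-\mathbb ELf(W).$$
By Lemma 4.2, the first term is at most $C(B_2+R\theta+R\eta)$ in modulus. With $r_j=\max(2^j\beta,\varepsilon)$, (4.5) and Lemma 4.5 give
$$|\mathbb ELf(W)|\le CB_2+\sum_j\mathbb E\{\Theta_jN_{r_j}(W)\}\le C(B_2+R\theta+\eta/\varepsilon).$$
By (4.11), $\kappa\le C(B_2+R\theta+R\eta/\kappa)$, and the theorem follows. ∎

*Proof of Corollary 2.2.* We use $(y-t)_+\le y^2/(4t)$. For (2.3), let $\sigma_j^2=\operatorname{Var}\Theta_j$ and $\sigma=\sum_j\sigma_j$. Take $\theta_j=\mathbb E\Theta_j+t\sigma_j/\sigma$, or $\theta_j=\mathbb E\Theta_j$ if $\sigma=0$. Then $\eta\le\sigma^2/(4t)$, and we choose $t=(\sigma^2/R)^{1/3}$.

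Under (2.2), $\Theta_j=0$ for $j\ge1$ and $\Theta_0\le\alpha\mathbb E^W|D|^2$. For (2.4), take $\theta_0=\alpha\mathbb E|D|^2+t$ and argue in the same way with $\sigma=\alpha B_1$. For (2.5), take $\theta_0=\alpha\beta^2$ and note that $\beta\le\alpha\beta^2/d$. ∎

*Proof of Theorem 2.4.* We borrow from Ling [9] the idea of smoothing at different widths in nested subspaces. Put $\theta=\alpha\beta^2$ and $T=\mathbb E\,G\otimes D\otimes D$. As $\beta\le\theta/d$, we may assume $\beta\le\varepsilon$.

The positive semidefinite matrix $\mathbb E\{|G|DD^t+|D|^2GG^t/|G|\}$, with $0/0=0$, has trace at most $2\theta$. For $0\le j\le\lceil\log_2d\rceil$, let $\Pi_j$ project onto the span $E_j$ of its first $\min(2^j,d)$ eigenvectors, ordered by decreasing eigenvalue. On $E_j^\perp$ the matrix is at most $2^{1-j}\theta I$.

We apply $|\mathbb E\,X\otimes Y|^2\le\|\mathbb EXX^t\|\,\mathbb E|Y|^2$, first with $X=|D||G|^{-1/2}(I-\Pi_j)G$ and then with $X=|G|^{1/2}(I-\Pi_j)D$. In each case $Y$ is the remaining factor of $G\otimes D\otimes D$, and $\mathbb E|Y|^2\le\theta$. This gives $|T-\Pi_j^{\otimes3}T|\le C2^{-j/2}\theta$. Taking successive differences,
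$$T=\sum_jT_j,\qquad T_j\in E_j^{\otimes3},\qquad|T_j|\le C2^{-j/2}\theta.$$

Let $\delta_j=2^{-3j/8}\kappa/200$ and $M=\varepsilon I+\sum_j\delta_j\Pi_j$. Then $\mathcal E\subset\varepsilon\mathbb B+\sum_j\delta_j\Pi_j\mathbb B$. Add or erode these sets one at a time, applying (4.1) on the slices parallel to $E_j$. The total change of Gaussian measure is at most $4R\varepsilon+4\sum_j2^{j/4}\delta_j\le\kappa/2$, so $M$ is admissible.

We insert (4.5) into
$$\mathbb Eh(W)-\mathbb Eh(Z)=-\int_0^\infty\mathbb ELu_\ell(W)\,\omega(d\ell).$$
The term with $\Gamma$ contributes at most $CB_2\log(eR)$, by Lemma 4.5 and the bound $|\nabla^2u_\ell|\le C\ell^{-2}$ for $\ell\ge1/R$.

For the remainder term, use Lemma 4.4 with $r=s=\ell\vee\varepsilon$. The range $\ell\le\varepsilon/R$ contributes at most $C\theta$. For $\ell>\varepsilon/R$, one more step of Taylor expansion gives
$$\Big|\mathbb E\,G^t\mathcal Ru_\ell(W,D)-\tfrac12\sum_jI_j(\ell)\Big|\le C\ell^{-2}\big\{B_3(R/s)^{1/2}+\theta\beta R/s\big\},$$
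where $I_j(\ell)=\mathbb E\langle T_j,\nabla^3u_\ell(W)\rangle$. The integral of the right side over this range is at most
$$C\log(eR)\big\{B_3(R/\varepsilon)^{1/2}+\theta\beta R/\varepsilon\big\}\le C\big\{RB_3\kappa^{-1/2}\log(eR)+\theta^2/\kappa\big\}.$$

It remains to bound $I_j$. Use (4.3) with $i=0$, and apply (4.2) for each fixed value of the smoothing variable. Since $\mathbb E\nabla^3u_\ell(Z)=\lambda^{-3}\mathbb E\,h(Z)H_3(Z)$, we find
$$|I_j(\ell)|\le C|T_j|(\kappa\ell^{-3}+\lambda^{-3}).$$
For $\ell\le\delta_j$ we use $i=1,2$ instead. For fixed $z$, admissibility and $\lambda\le2$ show that $(W+\ell z)/\lambda\in(A+\mathcal E)\setminus A$ with probability at most $3\kappa$. By (4.10), $|\Pi_j\nabla h|\le2/\delta_j$ and $|\Pi_j\nabla^2h\,\Pi_j|\le8\cdot2^{j/2}/\delta_j^2$. With (4.4), this yields
$$|I_j(\ell)|\le C\kappa|T_j|\min\big(\ell^{-2}\delta_j^{-1},\,2^{j/2}\ell^{-1}\delta_j^{-2}\big).$$
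Therefore
$$\sum_j\int_0^\infty|I_j|\,d\omega\le C\sum_j(j+1)|T_j|\,\kappa/\delta_j\le C\theta\sum_j(j+1)2^{-j/8}\le C\theta.$$
By (4.11),
$$\kappa\le C\big\{\theta+B_2\log(eR)+RB_3\kappa^{-1/2}\log(eR)+\theta^2/\kappa\big\}.$$
Solving for $\kappa$ finishes the proof. ∎

## 5. Some extremal Stein couplings

We keep $R=d^{1/4}$ and write $\Delta_vF(x)=F(x+v)-2F(x)+F(x-v)$.

### 5.1. From densities to couplings

**Lemma 5.1.** *Let $W$ have a density $p$ with $\varphi/2\le p\le2\varphi$. Suppose that, for all $F\in C_c^\infty(\mathbb R^d;\mathbb R^d)$,*
$$\mathbb E\,W^tF(W)=\mathbb E\sum_{i,k}\tau_{ik}(W)\partial_kF_i(W)+\sum_j\int g_j^t\,\Delta_{v_j}F\,dx,\tag{5.1}$$
*where $\|\tau\|\le2$ and the last sum is finite. Let $0<\eta\le\min(1,\beta/2)$, let $\eta\le|v_j|\le\beta/2$, and let*
$$\alpha\ge C_1\Big(d/\eta+\sup_x\sum_j|g_j|/\varphi\Big),$$
*with $C_1$ a large universal constant. Then $W$ has a Stein coupling satisfying (2.2), $\mathbb E^WGD^t=\tau(W)$ and*
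$$\alpha\mathbb E^W|D|^2\le\Psi(W),\qquad\Psi:=C\Big(d\eta+\sum_j|v_j|^2|g_j|/\varphi\Big).$$
*The last inequality can be replaced by $B_1=0$ together with $\alpha\mathbb E|D|^2\le\sup\Psi$.*

*Proof.* Let $\xi$ and $\zeta$ be uniform on the ball and on the sphere of radius $\eta$, independent of $W$. Put $\bar F(x)=\mathbb EF(x+\xi)$ and apply (5.1) to $\bar F$. This writes $\mathbb E\,W^tF(W)$ as a sum of three terms. We put each in the form
$$\int\{F(x+w)-F(x)\}^t\,\Pi(dx,dw),$$
with a vector measure $\Pi$ supported on $|w|\le\beta$. We call the $x$-marginal of $|\Pi|$ its *weight*, and the matrix measure $\int_w\Pi(dx,dw)w^t$ its *moment*.

By the divergence theorem, the term containing $\tau$ equals
$$d\eta^{-2}\,\mathbb E(\tau(W)\zeta)^t\{F(W+\zeta)-F(W)\}.$$
Its weight is at most $(2d/\eta)p$, and its moment is $\tau p$.

The term $\sum_j\int g_j^t\Delta_{v_j}\bar F\,dx$ uses the steps $w=\xi\pm v_j$ and $w=\xi$. Its weight is at most $4\sum_j|g_j|$, and its moment is zero.

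The last term is $\mathbb E\,W^t\{F(W)-F(W+\xi)\}$. Let $y(x)=x$ for $|x|\le2d/\eta$, and $y(x)=x-\eta x/|x|$ otherwise. Subtract $F(y(W))$ from both values of $F$, so that both steps start at $y(W)$ and have length at most $2\eta$. The moment is zero, because $\mathbb E\xi=0$. Points with $|x|\le2d/\eta$ give weight at most $(4d/\eta)p$. The others give, at a point $y$ with $r=|y|\ge d/\eta$, weight at most
$$4(r+\eta)(1+\eta/r)^{d-1}e^{-\eta r}\varphi(y)\le C\eta^{-1}p(y).$$

Let $\Pi$ be the sum of the three measures. Then $|\Pi|(dx,dw)=p(x)\,dx\,\nu_x(dw)$, where $\nu_x$ has mass at most $\alpha/2$. Given $W=x$, draw $D$ from the subprobability $\nu_x/\alpha$ and put $G=\alpha\,(d\Pi/d|\Pi|)(x,D)$. With the remaining probability, put $G=D=0$.

Then (2.1) holds for $F\in C_c^\infty$. This is an identity between finite vector measures, so it holds whenever the expectations exist. The other assertions follow from the weights and moments above.

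To get $B_1=0$, change $D$ on the remaining event, where $G=0$. This event has conditional probability at least $1/2$, and the essential supremum of $\mathbb E^W|D|^2$ is at most $\beta^2/2$. So a length $|D|\le\beta$ can be chosen there that raises $\mathbb E^W|D|^2$ to its essential supremum. ∎

### 5.2. Perturbations near the facets of a polytope

We use a random polytope of the kind with which Nazarov [10] showed that (4.1) is of optimal order. For unit vectors $n_1,\dots,n_N$, let $\gamma_j$ be the standard Gaussian measure on $n_j^\perp$, with density $\varphi^{(j)}$. Put
$$Y_j=\{y\in n_j^\perp:\ n_i^t(y+Rn_j)\le R-4/R\ \text{ for all }i\ne j\}.$$

**Lemma 5.2.** *The vectors can be chosen so that $N\varphi_1(R)\le CR$ and $\varphi_1(R)\sum_j\gamma_j(Y_j)\ge cR$.*

*Proof.* For $d$ below a universal constant, take $N=1$. Otherwise choose the $n_i$ independently and uniformly on the sphere.

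A coordinate of $\sqrt d\,n_i$ has density at most $C\exp\{-(1-3/d)t^2/2\}$. Also $(R-4/R)^2d/(d+R^2)\ge R^2-9$. Hence, for fixed $x$ with $|x|^2\le d+R^2$,
$$\mathbb P(n_i^tx>R-4/R)\le C_2\varphi_1(R)/R.$$
Take $N=\lceil R/(2C_2\varphi_1(R))\rceil$. Since $\gamma_j(|y|^2\le d)\ge1/2$, a union bound over $i\ne j$ gives $\mathbb E\gamma_j(Y_j)\ge1/4$. Some realisation therefore has the required property. ∎

Fix such vectors, and let $A=\{x:n_j^tx\le R\text{ for all }j\}$. Write $x=t_jn_j+y_j$ with $y_j\perp n_j$, and put $\chi_j(y)=(1-R\operatorname{dist}(y,Y_j))_+$.

Let $\Xi\in C_c^\infty(-2,2)$ be a fixed profile. For $a>0$ and $0<s\le\ell\le1/(4R)$, define
$$k_0(t)=a\varphi_1(R)(\ell/s)^3\,\Xi\big((t-R)/\ell\big),\qquad k_1(t)=k_0(t+s)-k_0(t),$$
$$q(x)=\sum_j\Delta_sk_1(t_j)\,\chi_j(y_j)\,\varphi^{(j)}(y_j),$$
$$g_j(x)=\Big[\big\{k_1'(t_j)+t_jk_1(t_j)-sk_0(t_j+s)-sk_0(t_j)\big\}\chi_j(y_j)n_j+k_1(t_j)\nabla\chi_j(y_j)\Big]\varphi^{(j)}(y_j).$$
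The identity $t\Delta_sk_1=\Delta_s\{tk_1-sk_0(\cdot+s)-sk_0\}$ gives
$$xq+\nabla q=\sum_j\Delta_{sn_j}g_j.$$
Also $\int q=0$. So if $|q|\le\varphi/2$, then $p=\varphi+q$ is a density satisfying (5.1) with $\tau=I$ and $v_j=sn_j$. The same holds for a finite sum of such perturbations. The couplings given by Lemma 5.1 then have $\operatorname{Cov}W=I$ and $B_2=0$.

The $j$th term of $q$ and the field $g_j$ vanish outside
$$\Omega_j=\{|t_j-R|\le4\ell,\ \operatorname{dist}(y_j,Y_j)\le1/R\}.$$
On $\Omega_j$ we have $n_i^tx\le R-2/R$ for $i\ne j$. Hence these sets are disjoint, and a point of $\Omega_j$ lies in $A$ exactly when $t_j\le R$.

On $\Omega_j$, moreover, $\varphi_1(t_j)$ is comparable to $\varphi_1(R)$, and $|t_j|$ and $|\nabla\chi_j|$ are at most $1/\ell$. With $\Omega=\bigcup_j\Omega_j$, the mean value theorem and Lemma 5.2 give
$$|q|\le Ca\varphi,\qquad\sum_j|g_j|\le Ca\ell s^{-2}\varphi1_\Omega,\qquad\gamma(\Omega)\le CR\ell.\tag{5.2}$$

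We use two profiles:

- $\Xi_1$ equals $z^2/2$ on $[-1,1]$, and is used with $s\le\ell/2$.
- $\Xi_2$ is supported in $[5/4,3/2]$, has integral $1$, and is used with $s=\ell$.

In both cases $\int_{-\infty}^R\Delta_sk_1\,dt=\int_R^{R+s}\Delta_sk_0\,dt=a\varphi_1(R)\ell$. By Lemma 5.2,
$$\int_Aq\ge caR\ell.\tag{5.3}$$

### 5.3. Proof of Theorem 2.3

Throughout, $a$ is a small universal constant, so that all densities lie between $\varphi/2$ and $2\varphi$.

*(a)* Use $\Xi_1$ with $s=\eta=\beta/2$ and $\ell=c_1\alpha\beta^2$, where $c_1\le1/4$. Choose $c_1$ small and then $C_0$ large. Then $s\le\ell/2$, and by (5.2) the hypothesis on $\alpha$ in Lemma 5.1 holds. We obtain a coupling with $B_1=B_2=0$ and, by (5.3), $d_c\ge cR\alpha\beta^2$.

For the term $b$, let the coordinates of $W$ be independent. Let $W_1$ have density $p_1=\varphi_1+ab\,\Xi_1'''$, and let the others be standard normal. Then (5.1) holds with no $g_j$ and with $\tau=\operatorname{diag}(\tau_1(x_1),1,\dots,1)$, where
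$$\tau_1(t)p_1(t)=\int_t^\infty up_1(u)\,du=\varphi_1(t)+ab\{\Xi_1'(t)-t\,\Xi_1''(t)\}.$$
Here $\mathbb E\tau_1(W_1)=1$, $|\tau_1-1|\le b$ and $\mathbb P(W_1\le0)=\frac12+ab$. Lemma 5.1 gives a coupling with $B_1=0$, $B_2\le b$ and $d_c\ge ab$. Of the two couplings, take the one with the larger distance.

*(b)* Use $\Xi_1$ with $\ell=m/(4R)$, $s=\eta=m^2/(8Rd)$ and $\beta=2s$. Take $\alpha=C(d/s+\ell/s^2)$, so that $R\alpha\beta^2\le Cm$. By (5.2),
$$R\Psi\le C(m^2+m1_\Omega),\qquad\mathbb P(W\in\Omega)\le Cm.$$
The stated upper bounds follow, since $\alpha\mathbb E|D|^2\le\mathbb E\Psi(W)$, and both $\alpha B_1$ and $B_3$ are at most $(\mathbb E\Psi(W)^2)^{1/2}$. By (5.3), $d_c\ge cm$.

*(c)* For each integer $k\ge0$ with $2^km\le1$, form the perturbation with profile $\Xi_2$, with $s=\ell=\ell_k=2^{-k}/(4R)$, and with amplitude $a2^km$ in place of $a$. Add these perturbations. Their amplitudes sum to at most $2a$.

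The field $g_j$ at level $k$ is supported where $t_j-R\in[\ell_k/4,3\ell_k/2]$, so at most three levels meet at any point. Take $\beta=1/(2R)$, $\eta=m/(4Rd)$ and $\alpha$ large enough. By (5.2), $\sup\Psi\le Cm/R$. Lemma 5.1 gives a coupling with $B_1=B_2=0$ and $R\alpha\mathbb E|D|^2\le Cm$.

By (5.3), each level adds at least $cm$ to $\mathbb P(W\in A)-\gamma(A)$, and there are at least $\log_2(1/m)$ levels. ∎

## References

1. Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. *Discrete Comput. Geom.* **10**, 411–420.
2. Bentkus, V. (2003). On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plann. Inference* **113**, 385–402.
3. Chen, F., Chewi, S., Lu, J. and Zhang, M. S. (2026). Sharp Gaussian divergence and Bernstein–Markov inequalities. arXiv:2609.32851.
4. Chen, L. H. Y. and Röllin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.
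5. Fang, X. (2016). A multivariate CLT for bounded decomposable random vectors with the best known rate. *J. Theoret. Probab.* **29**, 1510–1523.
6. Fang, X. and Röllin, A. (2015). Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics. *Bernoulli* **21**, 2157–2189.
7. Fulman, J. (2004). Stein's method and non-reversible Markov chains. In *Stein's Method: Expository Lectures and Applications*, IMS Lecture Notes Monogr. Ser. **46**.
8. Götze, F. (1991). On the rate of convergence in the multivariate CLT. *Ann. Probab.* **19**, 724–739.
9. Ling, Z. (2026). The multivariate Berry–Esseen theorem with an absolute constant. arXiv:2611.02195.
10. Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **1807**, 169–187.
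11. Ouyang, Y., Spector, D. and Stockdale, C. B. (2026). A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$. arXiv:2608.18068.
12. Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34**, 335–343.
13. Raič, M. (2019). A multivariate Berry–Esseen theorem with explicit constants. *Bernoulli* **25**, 2824–2853.
14. Rinott, Y. and Rotar, V. (1996). A multivariate CLT for local dependence with $n^{-1/2}\log n$ rate and applications to multivariate graph related statistics. *J. Multivariate Anal.* **56**, 333–350.
15. Zhilova, M. (2026). Sharp and explicit Berry–Esseen inequalities over convex sets. arXiv:2611.13106.
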